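\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Rt}{\widetilde{R}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\begin{center}
{\Large\bfseries Isoresonant potentials and principal parts of the resolvent}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $X$ be a Riemannian manifold with an isometric circle action, and let $V$ be a
decaying complex potential which has only positive Fourier modes. A theorem of Autin
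states that $\Delta+V$ and $\Delta$ have the same resonances with the same
multiplicities. We give a short proof, under weaker hypotheses, by comparing the
principal parts of the two resolvents weight by weight. It uses one Neumann series and
linear algebra, and needs no eigenvalue estimate, determinant or perturbation theory
of resonances.
\end{abstract}

\section{Introduction and statement of the results}

Let $\Delta$ be the non-negative selfadjoint Laplacian of a connected Riemannian
manifold $(X,g)$ of dimension $n\geq2$, and let $V$ be a bounded complex potential. In
many geometries, if $V$ decays fast enough, $(\Delta+V-z)^{-1}$ continues
meromorphically across the essential spectrum as an operator between weighted spaces.
Its poles are the \emph{resonances}, and they form a set $\Res(\Delta+V)$. The
\emph{multiplicity} of a resonance is the rank of the residue.

Suppose that $\Sp^1$ acts on $X$ by isometries. A function $u$ has \emph{weight} $j$ if
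$u(e^{-i\theta}.x)=e^{ij\theta}u(x)$ for all $\theta$, and $L^2(X)$ is the orthogonal
sum of the spaces $L^2_j(X)$, $j\in\Z$, of functions of weight $j$. The component of
weight $m$ of the potential is
\[
V_m(x)=\frac1{2\pi}\int_0^{2\pi}e^{-im\theta}\,V(e^{-i\theta}.x)\,d\theta .
\]
We call $V$ \emph{one-sided} if $V_m=0$ for all $m\leq0$. Such a potential strictly
raises weights, whereas $\Delta$ preserves them. This note is about the following
question.

\medskip
\noindent\textbf{Can the resonances of $\Delta+V$, with their multiplicities, be read
directly from this triangular structure?}
\medskip

One-sided potentials go back to the isospectral examples of Gasymov \cite{Ga} and of
Guillemin and Uribe \cite{GU}. Christiansen used them to construct potentials without
resonances on $\R^n$ \cite{C2,C3}; see \cite{C1} for related examples on cylinders. Her
argument in \cite{C2} combines the shift of weights with a bound $O(j^{-2})$ for the
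cut-off resolvent on $L^2_j$, and the one in \cite{C3} uses regularized determinants.

The closest earlier work is Autin's \cite{Au}. His main result, Theorem~2 of that
paper, treats manifolds on which $\Delta$ has resonances of its own, so that
multiplicities have to be followed too. Its proof has four stages. A lower bound for
the Laplacian on $L^2_j$ is deduced from Colin de Verdi\`ere's work on joint spectra.
The shift argument then excludes new resonances for truncated potentials. The
truncations are removed with regularized determinants and Rouch\'e's theorem. Finally,
multiplicities are followed along the family $\Delta+tV$ by the perturbation theories
of Agmon \cite{Ag} and Kato.

We replace all four stages by one local computation. At a given point, consider the
principal parts of the continued resolvent applied to holomorphic families of
functions. They form a space $E_V$ whose dimension is the multiplicity. By compactness,
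the components of very negative weight have no pole, so every non-zero element of $E_V$
has a lowest weight. The resolvent identity shows that the lowest components which
occur are exactly the non-zero elements of pure weight of $E_0$. Hence
$\dim E_V=\dim E_0$. On the two model spaces this gives the following statement.

\begin{thm}\label{thm:model}
Let $\Sp^1$ act by rotations on $X=\R^n$ or $\Hy^n$, and let $V\in L^\infty(X)$ be
one-sided and compactly supported. Then $\Res(\Delta+V)=\Res(\Delta)$ with the same
multiplicities.
\end{thm}

The general statement is Theorem~\ref{thm:main}. It contains Autin's main theorem and
dispenses with three of its hypotheses (Remark~\ref{rem:compare}). It also contains his
theorem on $SO(n)$ symmetries (Section~\ref{sec:SO}). We do not discuss his separate
treatment of the catenoid by complex scaling.

Besides the shift of weights, two ideas are borrowed. Compact operators are small on
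the far end of a chain of subspaces, and this is the mechanism of Ringrose's theory of
triangular compact operators \cite{Ri}. Measuring a pole by its space of principal
parts is a form of the pole multiplicity of Gohberg and Sigal \cite{GS}, or of the
local degree in \cite{BGK}. No theorem from these works is needed below.

\section{Framework and conditions}

We keep the setting of \cite[Section 2]{Au}. The spectral parameter is $z=f(\lambda)$,
where $f$ is a holomorphic covering of an open subset of $\C$ by a Riemann surface
$\Sigma$. We allow $f$ to be ramified. Let $D$ and $D_N^+$ be domains of $\Sigma$ with
$f(D)\subset\C\setminus\R^+$. Let $N>0$, and let $\rho$ be a positive, bounded,
continuous function on $X$. A meromorphic family of operators is
\emph{finite-meromorphic} if the coefficients of its principal parts have finite rank.

\medskip
\noindent\textbf{\underline{Condition $A_{N,\rho}$}}: as a family of operators
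$\rho^NL^2(X)\to\rho^{-N}L^2(X)$, the resolvent $(\Delta-f(\lambda))^{-1}$ continues
from $D$ to a finite-meromorphic family $\Rt_0(\lambda)$ on $D_N^+$.

\medskip
\noindent\textbf{\underline{Condition $B_{N,\rho}$}}: the function $\rho^{-2N}V$ is
bounded, and $(\Delta+V-f(\lambda))^{-1}$ continues in the same sense to a
finite-meromorphic family $\Rt_V(\lambda)$ on $D_N^+$.

\medskip
In particular, $\Rt_0$ and $\Rt_V$ are the true resolvents on some non-empty open set
$U\subset D_N^+$. As $D_N^+$ is connected, an identity between meromorphic families
which holds on $U$ holds everywhere.

Given $\lambda_0\in D_N^+$ and a local coordinate $\zeta$ vanishing at $\lambda_0$, we
write
\begin{equation}\label{eq:laurent}
\Rt_V=\sum_{i=1}^{p}\zeta^{-i}S_i+\text{holomorphic},
\end{equation}
and we put $S_i=0$ for $i>p$. As in \cite{Au}, the multiplicity is $\rank S_1$,
computed with the spectral parameter $\zeta=f(\lambda)-f(\lambda_0)$. This definition
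requires $f$ to be unramified at $\lambda_0$. Ramification points are covered by our
proof too; see Remark~\ref{rem:ramified}.

\section{Circular symmetries}

\subsection{Statement of the result and examples}

\begin{thm}\label{thm:main}
Let $\Sp^1$ act on $(X,g)$ by isometries, and assume Condition $A_{N,\rho}$ with an
invariant function $\rho$. Let $V$ be a one-sided potential satisfying Condition
$B_{N,\rho}$, such that $\rho^{-N}V\Rt_0(\lambda)\rho^N$ is compact on $L^2(X)$ for
$\lambda\in D_N^+\setminus\Res(\Delta)$.

Then $\Res(\Delta+V)=\Res(\Delta)$ in $D_N^+$, with the same multiplicities.
\end{thm}

\begin{rem}\label{rem:compare}
In \cite[Theorem 2]{Au} one has $V=\sum_{m\geq1}V_m$ with
$\sum\|V_m\|_\infty<\infty$, so $V$ is one-sided. The operator
$\rho^{-(N+1)}V\Rt_0(\lambda)\rho^N$ is assumed there to lie in a Schatten class, and
multiplying it by $\rho$ gives our compactness hypothesis. That theorem is therefore a
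special case of Theorem~\ref{thm:main}. We use neither the summability, nor the
Schatten property, nor the geometric Condition~C of \cite{Au}.
\end{rem}

\begin{rem}\label{rem:compact}
Compactness is automatic when $\rho$ tends to $0$ at infinity. Indeed,
$\rho^N\Rt_0(\lambda)\rho^N$ is then compact for $\lambda\in U$, by local elliptic
regularity and Rellich's theorem. Its class modulo compact operators is meromorphic and
vanishes on $U$, hence everywhere. It remains to multiply by the bounded function
$\rho^{-2N}V$.
\end{rem}

On $\R^n$ take $\rho=\exp(-\sqrt{1+|x|^2})$, and on $\Hy^n$ take a radial
boundary-defining function. For $V$ bounded and compactly supported, Conditions
$A_{N,\rho}$ and $B_{N,\rho}$ hold for all $N$. These are the standard continuation
results by which resonances are defined on these spaces (see \cite[Section 2]{Au} for
references). So Theorem~\ref{thm:model} follows from Theorem~\ref{thm:main} and
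Remark~\ref{rem:compact}.

\medskip
We now set up the proof of Theorem~\ref{thm:main}. Let $P_j$ be the orthogonal
projection onto $L^2_j(X)$, and define the following operators on $L^2(X)$:
\[
Q_j=\sum_{i<j}P_i,\qquad W=\rho^{-2N}V,\qquad
G_0=\rho^N\Rt_0\rho^N,\qquad G_V=\rho^N\Rt_V\rho^N .
\]
Our hypotheses say that $W$ is bounded and that $WG_0$ is compact away from the poles
of $G_0$. On $U$, hence everywhere, $G_0$ commutes with all the $P_j$ and $Q_j$, and
the resolvent identity reads
\[
G_V=G_0-G_0WG_V .
\]
Since $P_iWP_j=\rho^{-2N}V_{i-j}P_j$ vanishes for $i\leq j$, we have $Q_jW=Q_jWQ_j$ and
$P_jW=P_jWQ_j$. Applying $Q_j$ and $P_j$ to the resolvent identity therefore gives
\begin{align}
Q_jG_V&=G_0Q_j\,(I-WQ_jG_V),\label{eq:Q}\\
P_jG_V&=G_0P_j\,(I-WQ_jG_V).\label{eq:P}
\end{align}

\subsection{Multiplicity and principal parts}

From now on we fix $\lambda_0\in D_N^+$, which may or may not be a resonance. Let $\Oc$
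be the space of germs at $\lambda_0$ of holomorphic functions with values in $L^2(X)$.
For a meromorphic germ $w$, let $[w]$ be its principal part, that is, its class modulo
$\Oc$. The operators $P_j$ and $Q_j$ act on principal parts coefficient by coefficient.
Put
\[
E_V=\{[G_V\phi]\ ;\ \phi\in\Oc\},\qquad E_0=\{[G_0\phi]\ ;\ \phi\in\Oc\}.
\]
The next lemma is of a standard kind. It does not involve the symmetry, and it applies
to $V=0$ as well.

\begin{lemma}\label{lem:mult}
The space $E_V$ has finite dimension, and it is non-zero exactly when $\lambda_0$ is a
pole of $\Rt_V$. If $f$ is unramified at $\lambda_0$, then $\dim E_V$ is the
multiplicity of $\lambda_0$.
\end{lemma}

\begin{proof}
The factors $\rho^N$ in $G_V$ are isomorphisms $L^2\to\rho^NL^2$ and
$\rho^{-N}L^2\to L^2$. So we may work with $\Rt_V$ and with germs
$\phi=\sum_{l\geq0}\zeta^l\phi_l$, $\phi_l\in\rho^NL^2$. By \eqref{eq:laurent},
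\[
[\Rt_V\phi]=\sum_{i=1}^p\zeta^{-i}u_i,\qquad u_i=\sum_{l\geq0}S_{i+l}\phi_l ,
\]
which proves the first sentence.

Now take $\zeta=f(\lambda)-f(\lambda_0)$ and let $L=\Delta+V-f(\lambda_0)$. By
continuation from $U$, we have $(L-\zeta)\Rt_V=I$ in the sense of distributions, and
$\Rt_V(L-\zeta)=I$ on $C_c^\infty(X)$. Comparing Laurent coefficients, we get for
$i\geq1$
\[
S_{i+1}=LS_i,\qquad\text{and}\qquad S_{i+1}=S_iL\ \text{ on }C_c^\infty(X).
\]
The first relation gives $u_i=L^{i-1}u_1$, so $[\Rt_V\phi]$ is determined by $u_1$. The
second gives $\Ran S_{i+1}\subset\Ran S_i$, because $C_c^\infty(X)$ is dense in
$\rho^NL^2$ and $\Ran S_i$ has finite dimension. Hence $u_1\in\Ran S_1$. Every element
of $\Ran S_1$ is obtained from a constant $\phi$, so $[\Rt_V\phi]\mapsto u_1$ is an
isomorphism onto $\Ran S_1$.
\end{proof}

Theorem~\ref{thm:main} is thus reduced to the equality $\dim E_V=\dim E_0$.

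\subsection{Localization of resonances}

Compactness is used only in the following lemma.

\begin{lemma}\label{lem:tail}
For every sufficiently negative $k$, the family $G_0Q_k$ is holomorphic near
$\lambda_0$, and $Q_kG_V=B\,G_0Q_k$ for a family of bounded operators $B$ which is
holomorphic near $\lambda_0$.
\end{lemma}

\begin{proof}
Let $T$ be a coefficient of the principal part of $G_0$. It has finite rank, and the
ranges of the operators $TP_j=P_jT$ are mutually orthogonal subspaces of $\Ran T$. So
$TP_j=0$ for all but finitely many $j$. Consequently $A=G_0Q_k$ is holomorphic near
$\lambda_0$ for $k$ sufficiently negative.

Then $WA(\lambda_0)=KQ_k$, where $K$ is the constant term of the Laurent series of
$WG_0$. By Cauchy's formula $K$ is compact. Since $Q_k\to0$ strongly as $k\to-\infty$,
it follows that $\|KQ_k\|=\|Q_kK^*\|\to0$. As soon as $\|KQ_k\|<1$, the Neumann series
gives a holomorphic inverse of $I+WA$ near $\lambda_0$. Then $I+AW$ has the holomorphic
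inverse $B=I-A(I+WA)^{-1}W$. Finally, \eqref{eq:Q} says that $(I+AW)Q_kG_V=A$.
\end{proof}

We filter $E_V$ by the decreasing sequence of subspaces
\[
F_j=\{e\in E_V\ ;\ Q_je=0\},\qquad j\in\Z .
\]
By Lemma~\ref{lem:tail}, $F_j=E_V$ for $j$ sufficiently negative. The $F_j$ have zero
intersection and finite dimension, so $F_j=0$ for $j$ large. The kernel of $P_j$ on
$F_j$ is $F_{j+1}$, and therefore
\begin{equation}\label{eq:count}
\dim E_V=\sum_{j\in\Z}\dim P_jF_j .
\end{equation}

Let $e=[G_V\phi]\in F_j$. This means that $Q_jG_V\phi$ is holomorphic, so
$\psi=\phi-WQ_jG_V\phi$ belongs to $\Oc$. By \eqref{eq:P}, $P_je=P_j[G_0\psi]$. We have
shown that
\begin{equation}\label{eq:into}
P_jF_j\subset P_jE_0 .
\end{equation}
In particular $E_0=0$ forces $E_V=0$, so $V$ creates no new resonance.

\subsection{Persistence of resonances}

For the reverse inclusion we check that $G_V$ is triangular with diagonal $G_0$. Near
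$\lambda_0$ and for every $j$, we claim that
\begin{equation}\label{eq:triang}
Q_jG_VP_j=0,\qquad P_jG_VP_j=G_0P_j .
\end{equation}
Choose $k\leq j$ as in Lemma~\ref{lem:tail}. Then $Q_kG_VP_j=BG_0Q_kP_j=0$. Whenever
$Q_iG_VP_j=0$, formula \eqref{eq:P} gives $P_iG_VP_j=G_0P_iP_j$. For $i<j$ this is
zero, so that $Q_{i+1}G_VP_j=0$. Induction from $i=k$ to $i=j$ proves both identities.

Now let $\phi\in\Oc$. By \eqref{eq:triang}, the element $e=[G_VP_j\phi]$ lies in $F_j$
and satisfies $P_je=P_j[G_0\phi]$. So \eqref{eq:into} is an equality:
\[
P_jF_j=P_jE_0 .
\]
Since $G_0$ commutes with the $P_j$, the finite-dimensional space $E_0$ is stable under
them, and is the direct sum of the $P_jE_0$. With \eqref{eq:count} we conclude that
\begin{equation}\label{eq:final}
\dim E_V=\sum_{j\in\Z}\dim P_jE_0=\dim E_0 .
\end{equation}
By Lemma~\ref{lem:mult}, Theorem~\ref{thm:main} is proved. \hfill$\square$

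\begin{rem}\label{rem:ramified}
The proof of \eqref{eq:final} makes no use of $f$. At a ramification point, therefore,
$\Rt_V$ has a pole if and only if $\Rt_0$ has one, and $\dim E_V=\dim E_0$. At such a
point the rank of the residue of a multiple pole may depend on the local coordinate, so
we take $\dim E_V$ as the multiplicity.

If the pole of $\Rt_0$ is simple, the rank of the residue is preserved as well, in any
coordinate. Indeed, let $T_V$ and $T_0$ be the residues of $G_V$ and $G_0$. By
\eqref{eq:triang}, $T_V$ is block triangular with diagonal blocks $T_0P_j$. Hence
$\rank T_0\leq\rank T_V\leq\dim E_V=\dim E_0=\rank T_0$.
\end{rem}

\section{$SO(n)$ symmetries}\label{sec:SO}

Let $n\geq3$. Suppose that $SO(n)$ acts isometrically on $X$ with a fixed point, and
that the polar coordinates $(r,\omega)\in(0,\infty)\times\Sp^{n-1}$ about this point
are global. In \cite[Theorem 3]{Au}, Autin considers sums of highest weight vectors,
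\begin{equation}\label{eq:SO}
V(r,\omega)=\sum_{k\geq1}s_k(r)\,(\omega_1+i\omega_2)^k ,
\end{equation}
and proves their isoresonance by means of the representation theory of
$\mathfrak{so}_n$. He also observes that the terms are homogeneous for a circle
subgroup. Since Theorem~\ref{thm:main} asks for no summability, this observation is now
all that is needed.

\begin{cor}
Assume Condition $A_{N,\rho}$ with an $SO(n)$-invariant function $\rho$. Let $V$ be
given by \eqref{eq:SO}, the series converging in the sense of distributions. Suppose
that $V$ satisfies Condition $B_{N,\rho}$ and the compactness hypothesis of
Theorem~\ref{thm:main}. Then $\Res(\Delta+V)=\Res(\Delta)$ in $D_N^+$, with the same
multiplicities.
\end{cor}

\begin{proof}
Let $e^{i\theta}$ act by multiplying $\omega_1+i\omega_2$ by $e^{-i\theta}$, the other
coordinates being fixed. The $k$-th term of \eqref{eq:SO} has weight $k$. So $V$ is
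one-sided, and Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
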